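# AN EXACT BOOTSTRAP FOR INSTRUMENTAL VARIABLES MODELS

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

This paper gives a resampling method that turns any test statistic into a finite-sample test in a possibly nonlinear instrumental variables (IV) model. The probability of rejecting a correct simple hypothesis equals the nominal level exactly in every quantile IV model, and in every mean IV model whose disturbance is bounded or symmetric. Otherwise the error has an explicit bound that depends only on the tail of the disturbance. These results hold for every sample size, any number and strength of instruments, and any form of heteroskedasticity. Exactness costs no local asymptotic power. The method reproduces every regular, asymptotically similar test, including conditional likelihood ratio tests, as well as jackknife tests with $o(n)$ instruments. A finite-sample inequality shows that it nearly reproduces every similar test of the moment conditions.

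Key Words: Weak instruments, similar tests, exchangeability, quantile IV, finite-sample inference

JEL Listing: C12, C15, C21, C26

## 1. INTRODUCTION

The most powerful tests available for IV models with weak instruments are derived in Gaussian models with known covariances. An IV model itself says much less. It says only that a disturbance has conditional mean, or conditional quantile, zero. The gap is normally bridged by asymptotic theory, which leaves the true size of a test unknown.

Horowitz (2018) obtained a finite-sample bound on the error in the rejection probability (ERP) of one test, a non-Studentized form of the test of Anderson and Rubin (1949). With $n$ observations, $q$ instruments, and a third-moment bound $m_3\ge1$, his bound contains the term $400q^{7/4}m_3/n^{1/2}$. He notes two things that his method does not deliver: a known exact size, and the optimality properties of other tests. This paper shows that the two can be had together.

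One line of earlier work obtains exact tests by strengthening the model. Anderson and Rubin (1949) and Moreira (2003) assume normality. Imbens and Rosenbaum (2005), Andrews and Marmer (2008), and Tuvaandorj (2025) obtain exactness from independence or random assignment. Chernozhukov, Hansen, and Jansson (2009) need no extra assumption in quantile models, but their statistic may use only the instruments and the signs of the null residuals. This excludes the first-stage information on which conditional likelihood ratio tests rely. Romano and Wolf (2000) and Gossner and Schlag (2013) give conservative finite-sample procedures for means and regressions with bounded outcomes.

A second line constructs powerful tests whose validity is asymptotic. Examples are Kleibergen (2005) and Andrews and Mikusheva (2016, 2022) for nonlinear models, and Mikusheva and Sun (2022) and Matsushita and Otsu (2024) for many instruments. The bootstraps of Hall and Horowitz (1996) and Brown and Newey (2002) are also justified asymptotically.

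A third line sharpens the normal approximation of Bentkus (2003), on which Horowitz's bound rests. See Ling (2026) for convex sets, and Götze and Zaitsev (2014) and Zhilova (2026) for ellipsoids. These bounds restrict the shape of the acceptance region. Even for centered ellipsoids, the error of the approximation cannot in general be of smaller order than $n^{-1}$.

The method proposed here does not approximate a distribution. It deletes a small fraction of the observations, with deletion probabilities that are tilted in a random direction of the moment function. Under the null hypothesis, the conditional distribution of this direction given the retained observations is known, although the population distribution is not. Drawing a new direction from that distribution and undoing its tilt gives a new sample. The method has the following properties.

1. The new samples and a large random subsample of the data are exactly exchangeable if the disturbance is bounded or symmetric, and in every quantile model. Every statistic then gives an exactly similar test.

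2. For other disturbances, the ERP has an explicit bound that is free of the statistic and the instruments. The bound can be made smaller than every power of $n$ if the disturbance is sub-Gaussian.

3. Every similar test of the moment conditions is reproduced up to an explicit error. For bounded disturbances and well-conditioned instruments, this error vanishes whenever $q/n\to0$.

4. Every regular, asymptotically similar test agrees with its resampled version with probability approaching one. The same is true of jackknife tests with many instruments.

There are limitations. The test is randomized. The power results concern simple hypotheses and contiguous alternatives, and they are informative only when $n/q$ is large. Composite hypotheses are tested with guaranteed level but may be tested conservatively. No simulations are reported.

Several ingredients come from elsewhere. Barber and Janson (2022) and Bhaduri et al. (2025) condition on randomized statistics to obtain approximately exchangeable copies of data in parametric models. Here the null hypothesis is nonparametric and exchangeability is exact. Conditioning on a perturbed version of the data also underlies data fission (Leiner et al. 2025). The product that appears in the resampling distribution is the dual objective of empirical likelihood (Owen 1988). The power analysis uses the representation of unbiased estimators of zero in Hoeffding (1977) and the leave-one-out argument of Stein (1972). To my knowledge, the resampling scheme and the inequality that controls its power (Lemma 6.3) are new. Dutz and Zhang (2025) show that a zero-mean hypothesis admits no exact randomization test based on a group of transformations. The present scheme is not of that form.

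Section 2 describes the model and the method. Section 3 states the main results. Section 4 treats quantile models and specification tests, and Section 5 concludes. All proofs are in the appendix, Section 6.

## 2. THE STANDARD IV MODEL, HYPOTHESES, AND METHOD

### 2.1 *The Model and Hypotheses*

Let $W=(Y,X,Z)$ satisfy

$$Y=g(X,\theta)+U;\qquad E(U\mid Z)=0. \tag{2.1}$$

The function $g$ is known, $\theta\in\Theta$, and $Z\in\mathbb R^q$. The components of $Z$ may be any functions of some underlying instruments. The parameter need not be identified. The data are $W_1,\dots,W_n$.

The simple hypothesis is

$$H_0:\ \theta=\theta_0. \tag{2.2}$$

From now on $U=Y-g(X,\theta_0)$, $\xi=ZU$, and $\Sigma=E\xi\xi'$. Writing $\theta=(\vartheta',\beta')'$, the composite hypothesis is

$$H_0:\ \vartheta=\vartheta_0. \tag{2.3}$$

### 2.2 *Test Statistics*

For $C\subset\{1,\dots,n\}$, let $W_C$ denote the observations in $C$ together with their indices. A test statistic is any measurable rule $T$ that assigns a number $T(W_C)$ to each such subsample. Large values count against $H_0$. The rule may use auxiliary random numbers, drawn afresh at each evaluation.

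For example, $T$ may be Horowitz's statistic $|C|^{-1}\|\sum_{i\in C}\xi_i\|^2$, a Wald statistic, or a likelihood ratio statistic minus its conditional critical value. It may also be the zero–one decision of another test.

### 2.3 *The Test Procedure*

Let $\psi(x)=\max\{-1,\min(1,x)\}$. Choose $\delta\in(0,1/2)$, $M>0$, $\tau>0$, and a number of resamples $B$ such that $\alpha(B+1)$ is an integer, where $\alpha\in(0,1)$ is the nominal level. For $\lambda\in\mathbb R^q$, define the tilt

$$t_\lambda(W)=\frac{\delta}{2}\,\psi(\lambda'Z)\,\psi(U/M).$$

The test of (2.2) has three steps.

1. Draw $\lambda_0\sim N(0,\tau^2I_q)$ and $V_1,\dots,V_n\sim U[0,1]$, independently of each other and of the data. Define the *core* $C_0$ and the *pool* $S\supset C_0$ by
$$C_0=\{i:V_i\le1-2\delta\},\qquad S=\{i:V_i\le1-\delta+t_{\lambda_0}(W_i)\}.$$

2. Independently for $b=1,\dots,B$, draw $\lambda_b$ from the density proportional to
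$$\exp\left(-\frac{\|\lambda\|^2}{2\tau^2}\right)\prod_{i\in S}\,[1-\delta+t_\lambda(W_i)]. \tag{2.4}$$
Form $C_b$ by keeping each $i\in S$ independently with probability
$$\frac{1-2\delta}{1-\delta+t_{\lambda_b}(W_i)}. \tag{2.5}$$

3. Compute $T_b=T(W_{C_b})$ for $b=0,\dots,B$. Reject $H_0$ if $T_0$ is among the $\alpha(B+1)$ largest values, with ties broken at random.

Let $\phi^*$ be the indicator of rejection. Hypothesis (2.3) is rejected if the simple hypothesis $\theta=(\vartheta_0',\beta')'$ is rejected for every admissible $\beta$.

The core is an ordinary random subsample, so it retains any violation of the moment conditions. Informally, step 2 attributes the whole sample moment of the pool to tilting and sampling error, and it removes the tilt. The sample moment of $W_{C_b}$ then behaves like a fresh draw from its null distribution. Averages that are uncorrelated with $\xi$ hardly change, because few observations are removed. The procedure thus imitates Moreira's (2003) conditioning argument without normality.

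## 3. MAIN RESULTS FOR MODEL (2.1)

### 3.1 *The Probability of Rejecting a Correct Null Hypothesis*

**Assumption 1**: $W_1,\dots,W_n$ are independent draws from a distribution $P$.

Define

$$\gamma=E\,\big|E[\psi(U/M)\mid Z]\big|.$$

**Theorem 3.1**: Let assumption 1 and hypothesis (2.2) hold. For every statistic $T$ and all $n$ and $q$,

$$|P(\phi^*=1)-\alpha|\le n\delta\gamma\le n\delta\,E\left(\frac{|U|}{M}-1\right)_+. \tag{3.1}$$

If $|U|\le M$, or if $U$ is symmetrically distributed given $Z$, then $\gamma=0$. In that case $W_{C_0},\dots,W_{C_B}$ are exchangeable and $P(\phi^*=1)=\alpha$. ∎

A correct composite hypothesis is rejected only if the true value of $\theta$ is rejected. Its rejection probability is therefore at most $\alpha+n\delta\gamma$.

If $E|U|^p<\infty$ for some $p\ge1$, the bound in (3.1) is at most $n\delta E|U|^p/M^p$. If $E\exp(U^2/s^2)\le2$ and $M\ge s$, it is at most $n\delta\exp(-M^2/s^2)$. The latter moment condition follows from Horowitz's assumptions when $Z$ contains a constant. Some restriction on tails is unavoidable (Bahadur and Savage 1956).

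The proof gives three extensions.

- The statistic may depend on the pool $W_S$ in any way. For example, the pool may be used to select instruments or to fit a first stage.
- Any family of tilts with $|t_\lambda|\le\delta/2$ may be used, with $2\sup_\lambda|Et_\lambda|$ in place of $\delta\gamma$. This gives exact tests of bounded unconditional moment restrictions.
- Exact draws from (2.4) are not needed. One may run a chain that is reversible for (2.4) for $k$ steps from $\lambda_0$, and then run $B$ independent chains of $k$ steps from the point reached (Besag and Clifford 1989). Theorem 3.1 holds for every $k$.

### 3.2 *A Finite-Sample Bound on the Loss of Power*

Exchangeability alone is of no use, because identical copies are exchangeable. The next theorem shows that conditioning on the pool loses almost nothing that a similar test could use.

**Assumption 2**: $E\|\xi\|^2<\infty$, and the smallest eigenvalue $\underline\sigma$ of $\Sigma$ is positive.

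Define

$$\kappa=\sup_{v\ne0}\frac{E\big[(v'\xi)^2\,I(|\lambda_0'Z|\ge1\text{ or }|U|>M)\big]}{v'\Sigma v},\qquad \varepsilon^2=\frac{8M^2}{n\delta^2\tau^2\underline\sigma}+\frac{3\kappa}{\delta}. \tag{3.2}$$

Let $\phi_m(W_1,\dots,W_m)\in[0,1]$, $m=0,\dots,n$, be the rejection probabilities of a competing test. They may be taken to be symmetric in the observations, since ordering the sample at random does not change power. Call the test *similar near $P$* if $E_Q\phi_m=\alpha$ for each $m$ and each $Q$ that has a bounded density with respect to $P$ and satisfies $E_Q\xi=0$. If $Z$ consists of the indicators of the values of a discrete instrument, every similar test of (2.2) has this property.

**Theorem 3.2**: Let assumptions 1 and 2 and hypothesis (2.2) hold. Let $T$ be the zero–one decision of any test that is similar near $P$. Then

$$P(\phi^*\ne T_0)\le\frac\varepsilon2+B^{-1/2}+2n\delta\gamma.\quad∎ \tag{3.3}$$

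Suppose that an alternative distribution of the sample has likelihood ratio $L$ with respect to $P^n$. It may be a mixture over many alternatives. By the Cauchy–Schwarz inequality, the powers of $\phi^*$ and $T_0$ differ by at most $(EL^2)^{1/2}$ times the square root of (3.3). The remaining cost is that $T_0$ omits a fraction of about $2\delta$ of the data.

The asymptotic results use the following condition.

**Assumption 3**: As $n\to\infty$, $\delta\to0$, $B\to\infty$, $\varepsilon\to0$, and $n\delta\gamma\to0$.

To see when it can be satisfied, suppose that $\underline\sigma$ is bounded away from zero and $E\|Z\|^2=O(q)$. Suppose also that the variables $(v'\xi)^2/v'\Sigma v$ are uniformly integrable over $v$ and $n$. Let $M$ satisfy

$$M^2q/n\to0,\qquad P(|U|>M)\to0,\qquad n\gamma=O(1). \tag{3.4}$$

Set $\tau^2q=(M^2q/n)^{1/2}$. Then $\kappa\to0$ by Markov's inequality, and assumption 3 holds if $B\to\infty$ and $\delta\to0$ slowly enough. Condition (3.4) can be met in each of the following cases, with moment bounds that are uniform in $n$.

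| Disturbance | Number of instruments |
|---|---|
| Bounded, or quantile model | $q=o(n)$ |
| Sub-Gaussian | $q=o(n/\log n)$ |
| Finite moment of order $p>2$ | $q=o(n^{1-2/p})$ |
| Finite variance, $P$ fixed | $q$ fixed |

In the sub-Gaussian case with $q=o(n/\log^2n)$, one may take $M^2=n/(q\log n)$. The ERP is then at most $n\exp[-n/(s^2q\log n)]$ for large $n$.

The condition $q=o(n)$ is natural for any method that deletes few observations. If $\|\sum_i\xi_i\xi_i'\|=O(n)$, deleting $o(n)$ observations moves $n^{-1/2}\sum_i\xi_i$ by a squared distance of $o(n)$. Drawing all $q$ moments afresh requires a squared distance of order $q$.

### 3.3 *Equivalence with Asymptotic Tests*

Fix a distribution $P$ that satisfies (2.2). Let $Z$ consist of the first $q$ members of a fixed list of instruments, where $q$ is either constant or increases to infinity with $n$. Let $L_0^2$ be the space of square-integrable functions of $W$ with mean zero. Let $\mathcal L\subset L_0^2$ be the closed linear span of all the products $Z_jU$ that are eventually used.

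For $v\in L_0^2$, define $\mathbb G_mv=m^{-1/2}\sum_{i\le m}v(W_i)$. Let $\mathbb G$ be the centered Gaussian process with $E(\mathbb Gv\,\mathbb Gw)=E(vw)$. The *local power* of a sequence of tests $\phi_m$ in direction $v$ is the limit of its rejection probability when the observations have density proportional to $[1+v/(2m^{1/2})]^2$ with respect to $P$.

The sequence is *locally similar* if its local power is $\alpha$ for every $v\perp\mathcal L$. These are the directions that preserve the moment conditions to first order. It is *regular* if there is a measurable function $\varphi$ of $\mathbb G$ such that

$$(\phi_m,\mathbb G_mv_1,\dots,\mathbb G_mv_k)\to^d(\varphi,\mathbb Gv_1,\dots,\mathbb Gv_k)$$

for all $k$ and all $v_1,\dots,v_k\in L_0^2$.

**Theorem 3.3**: Let assumptions 1–3 and hypothesis (2.2) hold.

(i) Suppose that, for a non-randomized statistic $T$ and a constant $c$, the tests $\phi_m=I[T(W_1,\dots,W_m)>c]$ are regular and locally similar. Then

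$$P[\phi^*\ne\phi_n(W_1,\dots,W_n)]\to0.$$

The same limit holds under every sequence of distributions that is contiguous to $P^n$.

(ii) Consider any locally similar sequence of tests whose local power exists in every direction. There is a statistic $T$ for which $\phi^*$ has the same local power in every direction. ∎

A test is regular if its statistic minus its critical value is, up to $o_p(1)$, a continuous functional of an empirical process over a Donsker class, and the limit has no atom at zero. Under their usual conditions, part (i) therefore covers the tests of Horowitz (2018), Kleibergen (2005), and Andrews and Mikusheva (2016), and heteroskedasticity-robust versions of Moreira's test.

The parameter may or may not be identified at $P$. Weak identification is modeled by $n^{-1/2}$ perturbations of a distribution at which identification fails (Andrews and Mikusheva 2022), and these perturbations are contiguous. Thus the resampled test inherits the local optimality properties of the original test under weak as well as strong identification. Part (ii), in which $T$ may depend on $P$, shows that with a bounded disturbance the requirement of exact similarity does not lower the local power envelope of similar tests.

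Now let $P$ depend on $n$, and let there be many instruments. Let $\zeta=\zeta(W)\in\mathbb R^q$ be a known function, and define

$$T(W_C)=\sum_{i,j\in C,\ i\ne j}\xi_i'\zeta_j,\qquad s_n^2=\operatorname{Var}T(W_1,\dots,W_n). \tag{3.5}$$

The choice $\zeta=\xi$ gives a jackknife Anderson–Rubin statistic. For scalar $\theta$, the choice $\zeta=Z\,\partial g(X,\theta_0)/\partial\theta$ gives a jackknife score statistic.

**Assumption 4**: $q\to\infty$ and $q/n\to0$. For some constant $K$: (i) $\|\xi\|^2\le Kq$ and $\|\zeta\|^2\le Kq$; (ii) the eigenvalues of $E\xi\xi'$ and $E\zeta\zeta'$ are at most $K$; (iii) $n\|E\zeta\|^2\le Kq$; (iv) $s_n^2\ge n^2q/K$.

**Theorem 3.4**: Let assumptions 1–4 and hypothesis (2.2) hold. Let $T$ be given by (3.5), and let $z_a$ be the $a$ quantile of $N(0,1)$. Then

$$P\{\phi^*\ne I[T(W_1,\dots,W_n)>z_{1-\alpha}s_n]\}\to0.$$

The same holds with $|T|$ and $z_{1-\alpha/2}$ in place of $T$ and $z_{1-\alpha}$, and under contiguous alternatives. ∎

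Computing $\phi^*$ does not require an estimate of $s_n$.

## 4. QUANTILE IV MODELS AND SPECIFICATION TESTS

### 4.1 *Inference in Quantile IV Models*

For $0<a_Q<1$, consider the model

$$P[Y\le g(X,\theta)\mid Z]=a_Q. \tag{4.1}$$

Apply the procedure of Section 2.3 with $M=1$ and with $U$ replaced everywhere by $I[Y\le g(X,\theta_0)]-a_Q$.

**Theorem 4.1**: Let assumption 1 and hypothesis (2.2) hold in model (4.1). Then $W_{C_0},\dots,W_{C_B}$ are exchangeable, and $P(\phi^*=1)=\alpha$ for every statistic $T$ and all $n$ and $q$. Theorems 3.2–3.4 hold with $\gamma=0$ under their stated assumptions. ∎

Exactness needs no moments, densities, or smoothness of $g$. In particular, the conditional quasi-likelihood ratio test of Andrews and Mikusheva (2016) has a distribution-free version with the same local power in quantile IV models.

### 4.2 *Testing a Parametric Model against a Nonparametric Alternative*

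Let the null hypothesis be that (2.1), or (4.1), holds for some $\theta\in\Theta$. Reject it if the procedure of Section 2.3 rejects every $\theta\in\Theta$. A correct model is rejected only if a true parameter value is rejected. The probability of this is at most $\alpha+n\delta\gamma$ in model (2.1) and at most $\alpha$ in model (4.1).

Because $T$ is unrestricted, it may maximize over bandwidths or over an unlimited number of functions of $Z$. The set $\Theta$ may also be infinite dimensional, so the same bound applies to tests of shape restrictions.

## 5. CONCLUSIONS

A moment restriction with a bounded residual is enough to generate exactly exchangeable samples. Any statistic in a quantile IV model, or in a mean IV model with a bounded disturbance, can therefore be given an exact critical value. For an unbounded disturbance, the error is controlled by its tail alone. Applied to the standard identification-robust tests, the method preserves local asymptotic power. The choice of tuning constants in moderate samples and the power of the test of a composite hypothesis remain to be studied.

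## 6. APPENDIX: PROOFS OF THEOREMS

Assumption 1 and hypothesis (2.2) hold throughout. Write $\rho=1-2\delta$. Observation $i$ is in one of three states: *core* if $i\in C_0$, *extra* if $i\in S\setminus C_0$, and *out* if $i\notin S$. Its *record* consists of its state and, unless it is out, the value $W_i$. Let $\mu$ be the joint distribution of $\lambda_0$ and the $n$ records. The bounds (3.1), (3.3), and (6.1) are trivial if $n\delta\gamma>1$, so assume that $n\delta\gamma\le1$.

**Lemma 6.1**: There is a finite positive measure $\nu$ with the following properties.

(i) Under $\nu$, normalized to have mass one, the conditional distribution of $(\lambda_0,C_0)$ given $W_S$ is the distribution from which $(\lambda_b,C_b)$ is drawn in step 2.

(ii) For every bounded function $a$, $\;|\int a\,d\mu-\int a\,d\nu|\le n\delta\gamma\sup|a|$.

*Proof*: Let $e(\lambda)=Et_\lambda(W)$. Conditioning on $Z$ gives $|e(\lambda)|\le\delta\gamma/2$. Given $\lambda_0=\lambda$, the records are independent with a common distribution $\mu_\lambda$. Its parts on the three states are

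$$\rho\,P(dw),\qquad[\delta+t_\lambda(w)]\,P(dw),\qquad\delta-e(\lambda).$$

Define $\nu_\lambda$ by replacing the last of these with $\delta$. Let $\pi$ be the $N(0,\tau^2I_q)$ density, and set $\nu=\pi(\lambda)\,d\lambda\,\nu_\lambda^{\otimes n}$. For given sets $C_0\subset S$, the density of $\nu$ with respect to $d\lambda\prod_{i\in S}P(dw_i)$ is

$$\pi(\lambda)\,\delta^{\,n-|S|}\,\rho^{|C_0|}\prod_{i\in S\setminus C_0}[\delta+t_\lambda(w_i)].$$

Summing over $C_0\subset S$ gives (2.4), up to a factor that does not involve $\lambda$. Given $\lambda$ and $W_S$, the members of $S$ belong to $C_0$ independently with the probabilities (2.5). This proves (i).

The signed measure $\mu_\lambda-\nu_\lambda$ has total variation norm $|e(\lambda)|$. By telescoping, the norm of $\mu_\lambda^{\otimes n}-\nu_\lambda^{\otimes n}$ is at most

$$(1+|e(\lambda)|)^n-1\le\exp(n\delta\gamma/2)-1\le n\delta\gamma.$$

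Integrating over $\lambda$ proves (ii). Q.E.D.

*Proof of Theorem 3.1*: Under normalized $\nu$, the sets $C_0,\dots,C_B$ are independent and identically distributed given $W_S$. The rank of $T_0$ is therefore uniform. Let $a$ be the probability of rejection given the records, minus $\alpha$. Then $\int a\,d\nu=0$ and $|a|\le1$. Lemma 6.1(ii) gives the first inequality in (3.1).

The second inequality follows from $E(U\mid Z)=0$ and $|\psi(x)-x|=(|x|-1)_+$. Under conditional symmetry, $\gamma=0$ because $\psi$ is odd. If $\gamma=0$, then $\mu=\nu$, which gives exchangeability. Q.E.D.

In the rest of the appendix, write $C=C_0$ and $\lambda=\lambda_0$. The letter $f$ denotes a real function of $W_S$ with $|f|\le1$.

**Lemma 6.2**: For a constant $c$, let $\phi(W_C)=P(T_0>c\mid W_C)$. Then

$$P[\phi^*\ne I(T_0>c)]\le\sup_fE\{f\,[\phi(W_C)-\alpha]\}+B^{-1/2}+2n\delta\gamma. \tag{6.1}$$

*Proof*: Let $p=P(T_1>c\mid W_S)$ and $f=\operatorname{sign}(p-\alpha)$. Work first under normalized $\nu$, conditionally on $W_S$. The number $N$ of indices $b\in\{0,\dots,B\}$ with $T_b>c$ is binomial with parameters $B+1$ and $p$. This set of indices and the set of the $\alpha(B+1)$ highest ranked indices are nested. By exchangeability, the probability that index 0 belongs to exactly one of them is

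$$E\left(\left|\frac N{B+1}-\alpha\right|\;\Big|\;W_S\right)\le|p-\alpha|+\tfrac12B^{-1/2}.$$

Also, $|p-\alpha|$ is the conditional mean of $f[\phi(W_C)-\alpha]$.

Let $a$ be the probability that $\phi^*\ne I(T_0>c)$ given the records, minus $f[\phi(W_C)-\alpha]+\frac12B^{-1/2}$. We have shown that $\int a\,d\nu\le0$. Since $|a|\le2$, Lemma 6.1(ii) gives (6.1). Q.E.D.

A *leave-one-out sum* is a variable of the form

$$\sum_{i\in C}A_i,\qquad A_i=\xi_i'\,h(W_{C\setminus\{i\}}),$$

where $h$ maps subsamples to $\mathbb C^q$ and is the same function for each $i$. The next lemma says that the pool is almost useless for predicting any such sum.

**Lemma 6.3**: Let assumption 2 hold. For every leave-one-out sum with $E\sum_{i\in C}|A_i|^2<\infty$ and every $f$,

$$\Big|E\Big(f\sum_{i\in C}A_i\Big)\Big|\le\varepsilon\Big(E\sum_{i\in C}|A_i|^2\Big)^{1/2}.$$

*Proof*: The value of $h$ on the full sample does not enter any $A_i$, so set it to zero. Write $h=h(W_C)$, $h_i=h(W_{C\setminus\{i\}})$, and $t_i=t_\lambda(W_i)$. Let $h^*$ denote the conjugate transpose of $h$. The variables $W_i$, $V_i$, and $h_i$ are independent, and $h=h_i$ when $i\notin C$. Therefore

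$$E\sum_{i\in C}|A_i|^2=\rho\sum_{i=1}^nE(h_i^*\Sigma h_i)=\frac{\rho}{2\delta}\,E[(n-|C|)\,h^*\Sigma h]. \tag{6.2}$$

In particular, $h$ is square integrable.

Let $f_i^+$ and $f_i^-$ be the values of $f$ with observation $i$ put into and left out of the pool, the other records being unchanged. Neither $h_i$ nor $f_i^\pm$ depends on $V_i$. Moreover, $E\xi_i=0$, and $W_i$ is independent of $(h_i,f_i^-)$. Hence

$$E\Big(f\sum_{i\in C}A_i\Big)=\rho\sum_{i=1}^nE[\xi_i'h_i\,(f_i^+-f_i^-)]. \tag{6.3}$$

Decompose

$$\xi_i=\frac{2M}{\delta}\nabla_\lambda t_i+r_i.$$

Almost surely, $r_i$ equals $\xi_i$ times a number in $[0,1]$, and $r_i=0$ unless $|\lambda'Z_i|\ge1$ or $|U_i|>M$. We treat the two parts separately.

Given $\lambda$ and the full data $\mathbf W=(W_1,\dots,W_n)$, the states are independent. Their probabilities are $\rho$, $\delta+t_i$, and $\delta-t_i$. For fixed $\mathbf W$, the vector $E(fh\mid\mathbf W,\lambda)$ is a bounded Lipschitz function of $\lambda$. By the product rule, its divergence is

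$$\sum_{i=1}^n(\nabla_\lambda t_i)'\,E[h_i(f_i^+-f_i^-)\mid\mathbf W,\lambda].$$

Gaussian integration by parts gives

$$\sum_{i=1}^nE[(\nabla_\lambda t_i)'h_i(f_i^+-f_i^-)]=\tau^{-2}E(f\,h'\lambda). \tag{6.4}$$

For the second part, define

$$d_i=\frac{I(i\text{ is extra})}{\delta+t_i}-\frac{I(i\text{ is out})}{\delta-t_i}.$$

Averaging over the state of observation $i$ gives

$$E[r_i'h_i(f_i^+-f_i^-)]=E(f\,h'r_i\,d_i). \tag{6.5}$$

Combining (6.3)–(6.5) yields the identity

$$E\Big(f\sum_{i\in C}A_i\Big)=\rho\,E(f\,h'\omega),\qquad\omega=\frac{2M}{\delta\tau^2}\lambda+\sum_{i\notin C}d_ir_i. \tag{6.6}$$

Now condition on $W_C$, which fixes $h$, and let $k=n-|C|$. The vector $\lambda$ is still $N(0,\tau^2I_q)$. The observations outside $C$ are still independent draws from $P$, independent of $\lambda$. Given also $\lambda$ and $\mathbf W$, the $d_i$ with $i\notin C$ are independent with mean zero and variance $(\delta^2-t_i^2)^{-1}\le4/(3\delta^2)$. Therefore

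$$E(\omega\omega'\mid W_C)\preceq c_k\Sigma,\qquad c_k=\frac{4M^2}{\delta^2\tau^2\underline\sigma}+\frac{4k\kappa}{3\delta^2}.$$

Since $h=0$ when $k=0$, the Cauchy–Schwarz inequality gives

$$(E|h'\omega|)^2\le E(k\,h^*\Sigma h)\;E[(c_k/k)\,I(k\ge1)].$$

The variable $k$ is binomial with parameters $n$ and $2\delta$, so $E[k^{-1}I(k\ge1)]\le2E(k+1)^{-1}\le1/(n\delta)$. Using (6.2) and (6.6), we obtain

$$\Big|E\Big(f\sum_{i\in C}A_i\Big)\Big|^2\le2\delta\rho\left(\frac{4M^2}{n\delta^3\tau^2\underline\sigma}+\frac{4\kappa}{3\delta^2}\right)E\sum_{i\in C}|A_i|^2.$$

The factor in front of the last expectation is at most $\varepsilon^2$. Q.E.D.

*Proof of Theorem 3.2*: We use a version of Hoeffding's (1977) representation that controls the norm of the terms. Fix $m\ge1$. On $L^2(P^m)$, define

$$\Pi_iF=\xi_i'\Sigma^{-1}E(\xi_iF\mid W_j,\ j\ne i).$$

These are commuting orthogonal projections. Their sum $\Pi$ has its spectrum in $\{0,\dots,m\}$. Its kernel is $\mathcal N^{\otimes m}$, where $\mathcal N=\{v\in L^2(P):E\xi v=0\}$.

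Bounded functions are dense in $\mathcal N$. To see this, choose a bounded vector function $u$ with $E\xi u'=I_q$. If $v_k$ are the truncations of $v\in\mathcal N$, then $v_k-u'E(\xi v_k)$ belongs to $\mathcal N$ and converges to $v$.

Let $v_1,\dots,v_m\in\mathcal N$ be bounded. For small $x\in\mathbb R^m$, the function $1+\sum_jx_jv_j$ is proportional to a bounded density under which $\xi$ has mean zero. Similarity gives

$$E\Big\{(\phi_m-\alpha)\prod_{i=1}^m\Big[1+\sum_{j=1}^mx_jv_j(W_i)\Big]\Big\}=0.$$

Take the coefficient of $x_1\cdots x_m$ and use the symmetry of $\phi_m$. This shows that $\phi_m-\alpha$ is orthogonal to $\prod_iv_i(W_i)$, and hence to the kernel of $\Pi$.

It follows that $\phi_m-\alpha=\Pi F$ for a symmetric $F$ with $\|F\|_2\le\|\phi_m-\alpha\|_2\le1/2$. By symmetry, the terms $A_i=\Pi_iF$ have the leave-one-out form with a common $h$. They satisfy

$$\sum_{i=1}^mEA_i^2=E(F\,\Pi F)\le1/4.$$

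The set $C$ is independent of the data, and $\phi_0=\alpha$. Therefore $\phi_{|C|}(W_C)-\alpha$ is a leave-one-out sum with $E\sum_{i\in C}A_i^2\le1/4$. Apply Lemma 6.3, and then Lemma 6.2 with $c=1/2$. Q.E.D.

**Lemma 6.4**: Let assumptions 2 and 3 hold. Let $R=R(W_C)=(F',D')'$ be a tight sequence of real vectors of fixed dimension. Suppose that each component $F_j=\sum_{i\in C}A_{ij}$ of $F\in\mathbb R^l$ is a leave-one-out sum with real terms and $E\sum_iA_{ij}^2=O(1)$. Let $\Delta_i=R(W_C)-R(W_{C\setminus\{i\}})$, and let $e_j$ be the $j$'th unit vector. Suppose that for $j=1,\dots,l$,

$$E\Big\|\sum_{i\in C}A_{ij}\Delta_i-e_j\Big\|\to0,\qquad E\sum_{i\in C}|A_{ij}|\,\|\Delta_i\|\min(1,\|\Delta_i\|)\to0. \tag{6.7}$$

Let $\chi$ be bounded and continuous, and define $\bar\chi(d)=E\chi(N,d)$, where $N\sim N(0,I_l)$. Then

$$\sup_f\big|E\{f\,[\chi(F,D)-\bar\chi(D)]\}\big|\to0.$$

*Proof*: For a real vector $u$, the variable $\sum_{i\in C}A_{ij}\exp[\mathrm iu'R(W_{C\setminus\{i\}})]$ is a leave-one-out sum whose terms have modulus $|A_{ij}|$. By Lemma 6.3, its product with $f$ has expectation $o(1)$. Expand $\exp(-\mathrm iu'\Delta_i)$ to first order and use (6.7). This gives

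$$E[f\,(F_j-\mathrm iu_j)\exp(\mathrm iu'R)]=o(1),$$

uniformly over $f$ and over $u$ in bounded sets.

Thus $\Psi(u)=E[f\exp(\mathrm iu'R)]$ satisfies $\partial\Psi/\partial u_j=-u_j\Psi+o(1)$ for $j\le l$. Partition $u=(u_F',u_D')'$ and integrate along the segment from $(0,u_D)$ to $(u_F,u_D)$. The result is

$$\Psi(u_F,u_D)=\exp(-\|u_F\|^2/2)\,\Psi(0,u_D)+o(1).$$

This proves the lemma when $\chi$ is a trigonometric polynomial. On any cube, a general $\chi$ can be approximated uniformly by trigonometric polynomials that are bounded everywhere by $\sup|\chi|+1$. Tightness completes the proof. Q.E.D.

*Proof of Theorem 3.3*:

Part (i): For later use, allow $\phi_m$ to take values in $[0,1]$. Let $\mathcal D$ be the $\sigma$-field generated by $\{\mathbb Gv:v\perp\mathcal L\}$. By Le Cam's third lemma (van der Vaart 1998, Theorems 6.6 and 7.2), the local power in direction $v$ is

$$E[\varphi\exp(\mathbb Gv-Ev^2/2)]. \tag{6.8}$$

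The exponentials with $v\perp\mathcal L$ span a dense subspace of $L^2(\mathcal D)$. Local similarity therefore implies that $E(\varphi\mid\mathcal D)=\alpha$.

Fix $\eta>0$. Choose a finite orthonormal vector $s$ of finite linear combinations of the $Z_jU$, a finite vector $v$ of functions orthogonal to $\mathcal L$, and a continuous $\chi$ with values in $[0,1]$, such that

$$E|\varphi-\chi(\mathbb Gs,\mathbb Gv)|<\eta.$$

This is possible because such variables $\mathbb Gs$ and $\mathbb Gv$ generate the $\sigma$-field of $\mathbb G$. The vector $\mathbb Gs$ is standard normal and independent of $\mathcal D$. Conditioning on $\mathcal D$ gives $E|\bar\chi(\mathbb Gv)-\alpha|<\eta$.

Define $F=n^{-1/2}\sum_{i\in C}s(W_i)$ and $D=n^{-1/2}\sum_{i\in C}v(W_i)$. For large $n$, the components of $F$ are leave-one-out sums with constant $h$. The first condition in (6.7) follows from the law of large numbers, orthogonality, and $\delta\to0$. The second follows from dominated convergence.

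Regularity gives $\limsup_mE|\phi_m-\chi(\mathbb G_ms,\mathbb G_mv)|\le\eta$. The set $C$ is independent of the data, and $|C|/n\to1$ in probability. Hence both $\phi_{|C|}(W_C)$ and $\phi_n(W_1,\dots,W_n)$ are within $\eta+o(1)$ of $\chi(F,D)$ in $L^1$. Also $D\to^d\mathbb Gv$. Apply Lemma 6.4 and let $\eta\to0$ to obtain

$$\sup_fE\{f[\phi_{|C|}(W_C)-\alpha]\}\to0,\qquad E|\phi_{|C|}(W_C)-\phi_n(W_1,\dots,W_n)|\to0. \tag{6.9}$$

Part (i) follows from (6.9) and Lemma 6.2. Contiguity preserves convergence in probability.

Part (ii): Let $v_1,v_2,\dots$ be an orthonormal basis of $L_0^2$. Along a subsequence, $(\phi_m,\mathbb G_mv_1,\mathbb G_mv_2,\dots)$ converges in distribution. Let $\varphi$ be the conditional expectation, given $\mathbb G$, of the first component of the limit. The local power is again (6.8).

Choose continuous functions $\chi_k$ with values in $[0,1]$ such that $\chi_k(\mathbb Gv_1,\dots,\mathbb Gv_k)\to\varphi$ in $L^1$. If $k=k(m)\to\infty$ slowly enough, the tests $\chi_k(\mathbb G_mv_1,\dots,\mathbb G_mv_k)$ are regular with limit $\varphi$. They have local power (6.8), so they are locally similar. Let $T$ be their randomized decision. By (6.9), Lemma 6.2, and contiguity, $\phi^*$ has the same local power. Q.E.D.

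*Proof of Theorem 3.4*: Below, $\lesssim$ denotes an inequality up to a constant that depends only on $K$. Let $F=T(W_C)/s_n$. Write

$$T(W_C)=(|C|-1)\sum_{i\in C}\xi_i'E\zeta+\sum_{i,j\in C,\ i\ne j}\xi_i'(\zeta_j-E\zeta).$$

In the second sum, terms that belong to different unordered pairs are uncorrelated. Assumption 4 therefore gives

$$E[F-T(W_1,\dots,W_n)/s_n]^2\lesssim\delta. \tag{6.10}$$

In particular, $EF^2\to1$.

We verify (6.7) with $R=F$. Multiply $\xi_i$ and $\zeta_i$ by $I(i\in C)$. The pairs remain independent and identically distributed, and they still satisfy assumption 4(i)–(iii). For $i\ne j$, let $k_{ij}=\xi_i'\zeta_j/s_n$. Then

$$A_i=\sum_{j\ne i}k_{ij},\qquad\Delta_i=\sum_{j\ne i}(k_{ij}+k_{ji}).$$

Given the $i$'th pair, $A_i$ and $\Delta_i$ have the same mean $m_i$, which satisfies $Em_i^2\lesssim1/n$ and $m_i^2\lesssim q/n$. After centering, each is a sum of conditionally independent terms of size $\lesssim q^{1/2}/n$ and total variance $\lesssim1/n$. Each centered sum therefore has fourth moment $\lesssim n^{-2}$. Apply Minkowski's inequality to the centered parts, and use the independence of the $m_i$. This gives

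$$E\Big[\sum_i(A_i^2+\Delta_i^2)\Big]^2\lesssim1,\qquad\sum_iE(A_i^4+\Delta_i^4)\lesssim q/n. \tag{6.11}$$

The second condition in (6.7) follows from (6.11) and the Cauchy–Schwarz inequality.

Let $\Gamma=\sum_iA_i\Delta_i$. A superscript $(l)$ will indicate that observation $l$ has been deleted. Since $E(A_iF^{(i)})=0$, we have $E\Gamma=EF^2\to1$. The Efron–Stein inequality (Boucheron, Lugosi, and Massart 2013, Theorem 3.1) gives $\operatorname{Var}\Gamma\le\sum_lE(\Gamma-\Gamma^{(l)})^2$, where

$$\Gamma-\Gamma^{(l)}=A_l\Delta_l+\sum_{i\ne l}\big[k_{il}\Delta_i^{(l)}+A_i^{(l)}(k_{il}+k_{li})\big]+\sum_{i\ne l}k_{il}(k_{il}+k_{li}). \tag{6.12}$$

Let $\Lambda$ be the sum of the operator norms of $\sum_{i\ne l}\xi_i\xi_i'$ and $\sum_{i\ne l}\zeta_i\zeta_i'$. Bounding the centered matrices in Frobenius norm gives $E\Lambda^2\lesssim n^2+nq^2$.

The middle sum in (6.12) consists of three terms. Each is $s_n^{-1}$ times the inner product of $\xi_l$ or $\zeta_l$ with an independent vector. The squared norm of that vector is at most $\Lambda\sum_{i\ne l}[(A_i^{(l)})^2+(\Delta_i^{(l)})^2]$. By (6.11) applied to the remaining observations, the middle sum has second moment $\lesssim(n+qn^{1/2})/(n^2q)$. The last sum in (6.12) is $\lesssim\Lambda/n^2$ in absolute value. Consequently,

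$$\operatorname{Var}\Gamma\lesssim\frac qn+\frac1q+\frac1{n^{1/2}}\to0.$$

This proves the first condition in (6.7).

Lemma 6.4 now applies, with $D$ absent. Taking $f=1$ shows that $F\to^dN(0,1)$. Approximating an indicator from above and below by continuous functions shows that

$$\sup_fE\{f\,[I(F>z_{1-\alpha})-\alpha]\}\to0.$$

Apply Lemma 6.2 with $c=z_{1-\alpha}s_n$, and use (6.10) to pass from the core to the full sample. The argument for $|T|$ is the same. Q.E.D.

*Proof of Theorem 4.1*: Under (2.2), the variable $I[Y\le g(X,\theta_0)]-a_Q$ is a known function of $W$ with conditional mean zero given $Z$. The preceding proofs use no other property of $U$ beyond their stated assumptions. Its absolute value is at most $M=1$, so $\gamma=0$. Q.E.D.
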